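\documentclass[12pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{On regulators of abelian number fields}
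\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group, and let $K$ run through the number fields with Galois group $G$, ordered by their conductors $f$. We prove that for almost all $K$, every unit of infinite order has logarithmic height greater than $(\log f)^{3/2-\delta}$. Thus the fundamental units exceed every fixed power of the discriminant. The same holds for fields of prime conductor and for pure fields of any degree. We deduce a non-trivial upper bound for the average class number of cyclic fields of odd prime degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a cyclic number field of prime degree $\ell$ and conductor $f$, and assume that $K$ is real. The class number formula and the Brauer--Siegel theorem give
\[
  h_K\Reg_K=f^{(\ell-1)/2+o(1)},
\]
where $h_K$ is the class number and $\Reg_K$ is the regulator. The heuristics of Cohen, Lenstra and Martinet~\cite{CM} suggest that $h_K$ is usually small, so that $\Reg_K$ should usually be a power of $f$. However, the general inequality of Remak and Silverman~\cite{Remak,Silverman} (see also Cusick~\cite{Cusick}) gives only
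\begin{equation}\label{eq:remak}
  \Reg_K\gg(\log f)^{\ell-1}.
\end{equation}
This bound is attained when the fundamental units are bounded by a fixed power of $f$, as in the simplest cubic fields~\cite{Shanks}.

How often can a field have such small units? For $\ell=2$ this is a classical question on Pell's equation. Yamamoto~\cite{Yamamoto} found a sparse family with $\Reg_K\gg(\log f)^3$. Hooley~\cite{Hooley} proved that the fundamental unit exceeds $f^{3/2-\delta}$ for almost all $f$. The exponent $3/2$ was raised to $7/4$ by Fouvry and Jouve~\cite{FJ}, and to $3$ by Reuss~\cite{Reuss}. Recently Diao~\cite{Diao} proved that every fixed exponent is admissible, and that the sum of $h_K$ over real quadratic fields with $f\le X$ is $O(X^{3/2}(\log X)^{-3/2}\sqrt{\log\log X})$. For $\ell\ge3$, we know of no result in the literature which improves the order of magnitude in \eqref{eq:remak} for a positive proportion of fields.

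In this paper we show that small units are rare for every abelian Galois group. We write $h(u)$ for the absolute logarithmic Weil height of $u$, and fix $0<\delta<1/2$.

\begin{theorem}\label{thm:abelian}
Let $G$ be a non-trivial finite abelian group. Among the number fields with Galois group $G$ and conductor at most $X$, the proportion of those containing a unit $u$ of infinite order with
\[
  h(u)\le(\log X)^{3/2-\delta}
\]
tends to $0$ as $X\to\infty$. If $|G|$ is a prime, the number of such fields is $O(X\exp(-(\log X)^{\delta/4}))$.
\end{theorem}

By Minkowski's theorem applied to the unit lattice, almost all of these fields therefore satisfy $\Reg_K\gg(\log f)^{(3/2-\delta)r}$, where $r$ is the unit rank. For class numbers we obtain the following bound, in which \eqref{eq:remak} would give the exponent $\ell-1$.

\begin{theorem}\label{thm:class}
Let $\ell$ be an odd prime. As $K$ runs through the cyclic fields of degree $\ell$ and conductor at most $X$, we have
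\[
  \sum_K h_K\ll_{\ell,\delta}\frac{X^{(\ell+1)/2}}{(\log X)^{(3/2-\delta)(\ell-1)}}.
\]
\end{theorem}

\begin{theorem}\label{thm:pure}
Let $n\ge2$. The number of positive integers $a\le X$ such that $\Q(a^{1/n})$ contains a unit of infinite order and of height at most $(\log X)^{3/2-\delta}$ is $O(X\exp(-(\log X)^{\delta/4}))$.
\end{theorem}

These results come from a theorem in which only one ramified prime varies. For a prime $q\equiv1\pmod n$, let $K_{q,n}$ be the subfield of $\Q(\zeta_q)$ of degree $n$. We say that a unit $u$ is \emph{ramified at $q$} if $q$ ramifies in $\Q(u^m)$ for every $m\ge1$.

\begin{theorem}\label{thm:prime}
Let $d\ge1$ and $n\ge2$. There is a constant $c_0>0$ with the following property. Let $k$ be any number field of degree at most $d$, let $Q\ge3$, and let $\log Q\le R\le(\log Q)^{3/2-\delta}$. Then the number of primes $q\le Q$, unramified in $k$ and with $q\equiv1\pmod n$, such that $kK_{q,n}$ contains a unit ramified at $q$ and of height at most $R$, is
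\begin{equation}\label{eq:bound}
  O\left(Q\exp\left(-c_0\frac{(\log Q)^3}{R^2}\right)\right).
\end{equation}
The same holds for the fields $k(q^{1/n})$, without the congruence condition. Here $c_0$ and the implied constant depend only on $d$, $n$ and $\delta$.
\end{theorem}

The independence of the discriminant of $k$ is what allows us to pass to composite conductors. For $k=\Q$, every unit of infinite order in $K_{q,n}$ is ramified at $q$. Thus for $A\ge1$, only $O_A(Q^{1-c_0/A^2})$ primes $q\le Q$ give a field $K_{q,n}$ with such a unit of height at most $A\log q$.

The exponent $3/2$ first appeared in Diao's work, which uses an approximate form of the determinant method, and we claim nothing new for the family of all real quadratic fields. Our argument belongs to the same circle of ideas, going back to Bombieri and Pila~\cite{BP}, but uses no result from these papers. Our lower bounds for regulators remain far below the expected size.

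The plan is as follows. In Section~\ref{sect:family}, we introduce one-parameter families of Kummer extensions. In Section~\ref{sect:interp}, we show that small units in many neighbouring fibres are interpolated by a single algebraic function. Section~\ref{sect:func} contains two lemmas on such functions, and in Section~\ref{sect:count} we use them to show that the interpolating function cannot exist. We prove Theorem~\ref{thm:prime} in Section~\ref{sect:prime}, and the other three theorems in Section~\ref{sect:general}.

All number fields are taken inside $\C$. We write $\cO_k$ for the ring of integers of $k$, and $\mu_n$ for the group of $n$-th roots of unity. The \emph{house} of an algebraic number is the largest absolute value of its conjugates. If $u$ is a unit of degree at most $N$, then $\bigl|\log|u'|\bigr|\le Nh(u)$ for every conjugate $u'$ of $u$.

\section{Kummer families}\label{sect:family}

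In this section we set up the families and compare their fibres. Until the end of Section~\ref{sect:count}, we fix integers $d,s\ge1$, $n\ge2$ and a real number $\kappa\ge2$. Implied constants depend only on these and on $\delta$. We let $T$ be sufficiently large in terms of the same data, and put $Y=\log T$.

\begin{definition}\label{def:family}
A \emph{Kummer family of size $T$} consists of a number field $k\supseteq\mu_n$ of degree at most $d$, and non-zero elements $\alpha_i,v_i\in\cO_k$ $(1\le i\le s)$, with the following property. For every embedding $\sigma\colon k\to\C$, the numbers $b_i=\sigma(\alpha_i/v_i)$ satisfy
\[
  2T\le|b_i|\le\kappa T,\qquad |b_i-b_{i'}|\ge T/\kappa\quad(i\ne i').
\]
\end{definition}

Given such a family, we put
\[
  \A=\cO_k[t,x_1,\dots,x_s]\big/(x_i^n-\alpha_i-v_it\;:\;1\le i\le s).
\]
This is a free $\cO_k[t]$-module on the monomials $x^j=x_1^{j_1}\dotsm x_s^{j_s}$ with $0\le j_i<n$. The \emph{degree} of an element of $\A$ is the largest degree in $t$ of its coefficients. Multiplying the $x^j$ by an integral basis of $k$, we obtain a $\Z[t]$-basis $\omega_1,\dots,\omega_N$ of $\A$, where $N=[k:\Q]\,n^s$.

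The linear polynomials $\alpha_i+v_it$ have distinct roots. Hence $\A$ is a domain, and its fraction field $\cL$ is Galois over $k(t)$ with group $\Gamma=\mu_n^s$. We write $\cN$ for the norm from $\cL$ to $k(t)$. For $c\in\Z$ we put
\[
  \A_c=\A/(t-c),\qquad L_c=\A_c\otimes\Q,
\]
and write $p(c)$ for the image of $p\in\A$ in $\A_c$.

A \emph{branch} is a $\Z[t]$-algebra homomorphism $\iota$ from $\A$ to the ring of holomorphic functions on $|t|<2T$. There are $N$ branches. Those inducing a given embedding $\sigma$ of $k$ are permuted simply transitively by $\Gamma$. Complex conjugation acts on branches by $(\bar\iota p)(t)=\overline{(\iota p)(\bar t\,)}$. For an integer $c$ with $|c|\le T$, evaluation at $c$ identifies the branches with the $N$ homomorphisms $L_c\to\C$, and we use the same letter $\iota$ for both.

If $\iota$ induces $\sigma$, then
\begin{equation}\label{eq:g}
  (\iota x^j)(t)=(\iota x^j)(0)\,g_{\sigma,j}(t),\qquad
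  g_{\sigma,j}(t)=\prod_{i=1}^s(1+t/b_i)^{j_i/n},
\end{equation}
and $2^{-s}\le|g_{\sigma,j}(t)|\le2^s$ for $|t|\le T$.

\begin{lemma}\label{lem:disc}
Let $\Delta_c=|\det((\iota\omega_r)(c))_{\iota,r}|^2$ be the absolute value of the discriminant of $\A_c$. Then $\Delta_c\asymp\Delta_0\ne0$ for $|c|\le T$.
\end{lemma}

\begin{proof}
The algebra $L_0$ is \'etale since the $\alpha_i$ are non-zero, so $\Delta_0\ne0$. Replace the integral basis of $k$ by the primitive idempotents of $k\otimes\C$. This multiplies the determinant by a non-zero number independent of $c$. The columns are now indexed by the pairs $(\sigma,j)$. By \eqref{eq:g}, passing from $0$ to $c$ multiplies the column $(\sigma,j)$ by $g_{\sigma,j}(c)$.
\end{proof}

Next we approximate the branches by their Taylor polynomials. For an integer $D\ge1$, let $\Lambda_D$ be the group of elements of $\A$ of degree less than $D$. It is free of rank $ND$. For $p\in\Lambda_D\otimes\R$, we write
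\[
  (\iota p)(t)=\sum_{\nu\ge0}a_{\iota,\nu}t^\nu,\qquad
  a_\iota(t)=\sum_{0\le\nu<D}a_{\iota,\nu}t^\nu.
\]

\begin{lemma}\label{lem:tail}
Let $1\le H\le T/2$. For $p\in\Lambda_D\otimes\R$ and $|t|\le H$, we have
\[
  |(\iota p)(t)-a_\iota(t)|\ll
  \sum_{0\le\nu<D}\Bigl(\max_{\iota'}|a_{\iota',\nu}|\Bigr)H^\nu(H/T)^{D-\nu}.
\]
\end{lemma}

\begin{proof}
Let $\iota$ induce $\sigma$, and abbreviate $g_j=g_{\sigma,j}$. Let $\chi_j\colon\Gamma\to\C^\times$ be the character $\gamma\mapsto\sigma(\gamma x^j/x^j)$. There are polynomials $f_j\in\C[t]$ of degree less than $D$ such that
\[
  \iota\gamma p=\sum_j\chi_j(\gamma)g_jf_j\qquad(\gamma\in\Gamma).
\]
Put $w_j=|\Gamma|^{-1}\sum_\gamma\chi_j(\gamma)^{-1}a_{\iota\gamma}$. Orthogonality of characters gives $g_jf_j\equiv w_j\pmod{t^D}$ and $a_\iota=\sum_jw_j$. Thus $f_j$ is the truncation of the power series $w_j/g_j$, and
\[
  \iota p-a_\iota=-\sum_jg_j\,[w_j/g_j]_{\ge D},
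\]
where $[\,\cdot\,]_{\ge D}$ is the sum of the terms of degree at least $D$. By Cauchy's inequality, the coefficient of $t^i$ in $1/g_j$ has absolute value at most $2^sT^{-i}$. Hence
\[
  \bigl|[t^\nu/g_j]_{\ge D}\bigr|\le2^{s+1}H^\nu(H/T)^{D-\nu}\qquad(|t|\le H),
\]
and the lemma follows by linearity.
\end{proof}

Finally, we name the fibres which we want to count.

\begin{definition}\label{def:good}
An integer $c$ with $1\le c\le T$ is \emph{good} if
\begin{enumerate}
  \item $L_c$ is a field,
  \item $(\cO_{L_c}:\A_c)\le\kappa$, and
  \item every element of $\cO_{L_c}$ of house at most $T^{1/\kappa}$ lies in $k$.
\end{enumerate}
A good integer $c$ is \emph{$R$-special} if $L_c$ contains a unit $u$ of infinite order with $N_{L_c/k}(u)=1$ and $h(u)\le R$.
\end{definition}

Note that $\Gal(L_c/k)=\Gamma$ for a good $c$.

\section{Interpolation of units}\label{sect:interp}

Suppose that many good fibres contain units whose conjugates have nearly the same sizes. In this section we construct an element of $\A$ of low degree whose branches are not much larger than these conjugates. A direct use of Minkowski's first theorem would lose a power of $\Delta_0$, and the units are used to remove this loss.

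\begin{proposition}\label{prop:interp}
Let $B\ge Y$ and $2\le H\le\sqrt T$, and let $D\ge1$ be an integer. Let $\lambda_\iota$ be real numbers, indexed by the branches, with
\[
  \lambda_{\bar\iota}=\lambda_\iota,\qquad\sum_\iota\lambda_\iota=0,\qquad|\lambda_\iota|\le B.
\]
Let $\cS$ be a set of at least $ND$ good integers in $[1,H]$. Assume that for each $c\in\cS$ there is a unit $u_c$ of $L_c$ with $\bigl|\log|\iota u_c|-\lambda_\iota\bigr|\le1$ for all $\iota$. Then there are a non-zero $p\in\Lambda_D$ and a number $M\ge1$ such that
\[
  |(\iota p)(t)|\le Me^{\lambda_\iota}\quad\text{for all $\iota$ and all $|t|\le H$},
\]
and
\[
  \log M\ll D\log H+\frac{B^2}{DY}.
\]
\end{proposition}

\begin{proof}
Consider the map $p\mapsto(a_{\iota,\nu})_{\iota,\;0\le\nu<D}$ from $\Lambda_D\otimes\R$ to the real subspace of $\C^{ND}$ defined by $a_{\bar\iota,\nu}=\overline{a_{\iota,\nu}}$. In the basis $t^\nu\omega_r$ its matrix is block triangular, with $D$ diagonal blocks equal to $((\iota\omega_r)(0))$. Hence it is an isomorphism, and $\Lambda_D$ has covolume $\Delta_0^{D/2}$ for the metric induced from $\C^{ND}$.

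Put $m=\lceil4B/Y\rceil$. Then $m\le5B/Y$ and $(T/H)^m\ge e^{2B}$. Let $\cB$ be the symmetric convex body given by
\[
  |a_{\iota,\nu}|\le
  \begin{cases}
    H^{-\nu}e^{\lambda_\iota}&(\nu<D-m),\\
    H^{-\nu}e^{-B}&(\nu\ge D-m)
  \end{cases}
\]
for $0\le\nu<D$. If $p\in\cB$, every term of the sum in Lemma~\ref{lem:tail} is at most $e^{-B}$. Therefore
\begin{equation}\label{eq:body}
  |(\iota p)(t)|\ll De^{\lambda_\iota}\qquad(p\in\cB,\ |t|\le H).
\end{equation}
Since $\sum_\iota\lambda_\iota=0$, the volume of $\cB$ is at least $H^{-ND^2}e^{-NmB}$. Let $\xi_1\le\dots\le\xi_{ND}$ be the successive minima of $\cB$ with respect to $\Lambda_D$, and put $\xi'_r=\xi_{(r-1)D+1}$ for $1\le r\le N$. Minkowski's second theorem gives
\begin{equation}\label{eq:mink}
  \prod_{r=1}^N\xi'_r\le\Bigl(\prod_{i=1}^{ND}\xi_i\Bigr)^{1/D}
  \le2^N\Delta_0^{1/2}H^{ND}e^{NmB/D}.
\end{equation}

A $\Q(t)$-subspace of $\cL$ of dimension $r-1$ projects injectively onto some $r-1$ of the coordinates in the basis $\omega_1,\dots,\omega_N$. Hence it meets $\Lambda_D$ in a group of rank at most $(r-1)D$. We can therefore choose successively
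\[
  p_r\in\Lambda_D\cap\xi'_r\cB\qquad(1\le r\le N)
\]
which are linearly independent over $\Q(t)$. The determinant of their coordinates is a non-zero polynomial of degree less than $ND$. Take $c\in\cS$ at which it does not vanish.

The elements $y_r=p_r(c)/u_c$ are algebraic integers and form a $\Q$-basis of $L_c$. By \eqref{eq:body}, the house of $y_r$ is $O(D\xi'_r)$. For a suitable $r_0$ we still have a basis after replacing $y_{r_0}$ by $1$. Its discriminant is a non-zero multiple of $\disc L_c$. Using Lemma~\ref{lem:disc} and Definition~\ref{def:good}\,(2), we obtain
\[
  \Delta_0^{1/2}\ll|\disc L_c|^{1/2}\ll\prod_{r\ne r_0}D\xi'_r
  \le\frac{D^{N-1}}{\xi_1}\prod_{r=1}^N\xi'_r.
\]
Together with \eqref{eq:mink}, this shows $\xi_1\ll D^{N-1}H^{ND}e^{NmB/D}$. By \eqref{eq:body}, the element $p=p_1$ has the required property.
\end{proof}

\section{Two properties of algebraic functions}\label{sect:func}

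The first lemma of this section is arithmetic. It says that a rational function with a finite pole takes few integer values in a long interval.

\begin{lemma}\label{lem:integer}
Fix $\eta>0$, and let $Y$ be sufficiently large in terms of $\eta$ and $\delta$. Let $H$ be an integer with $\log H\ge\eta Y^{2\delta}$. Let $U,V\in\Z[t]$ have degrees at most $Y^2$ and coefficients of absolute value at most $e^{Y^2}$. Assume that $V\ne0$ and $U/V\notin\Q[t]$. Then there are at most $H^{1-\delta/15}$ integers $c\in[1,H]$ with $V(c)\ne0$ and $U(c)/V(c)\in\Z$.
\end{lemma}

\begin{proof}
Take a primitive irreducible polynomial $W\in\Z[t]$, of degree $w\ge1$, at whose roots $U/V$ has a pole. By Gauss's lemma we can write $U=W^aU_1$ and $V=W^{a+1}V_1$, with $U_1,V_1\in\Z[t]$ and $W\nmid U_1$. For every $c$ to be counted, $W(c)$ is non-zero and divides $U_1(c)$. Hence it divides the non-zero integer $\Res(W,U_1)$.

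The Mahler measures of $W$ and $U_1$ are at most those of $V$ and $U$, so $\log|\Res(W,U_1)|\ll Y^4$. Thus the set $\mathcal P$ of primes dividing this resultant has at most $Y^5$ elements.

For $q\in\mathcal P$, let $\rho_{q,1},\dots,\rho_{q,w}$ be the roots of $W$ in $\overline{\Q}_q$, in any order. Since $W$ is primitive,
\[
  |W(c)|_q=\prod_{i=1}^w\min\{1,|c-\rho_{q,i}|_q\}.
\]
Choose an integer $c_{q,i}\in[1,H]$ as close as possible to $\rho_{q,i}$. The ultrametric inequality gives $|c-c_{q,i}|_q\le\min\{1,|c-\rho_{q,i}|_q\}$ for all integers $c\in[1,H]$.

We discard the integers $c_{q,i}$, and the integers within $\sqrt H$ of a complex root of $W$. There are $O(Y^7\sqrt H)$ of them. For each remaining $c$ to be counted, we have
\[
  H^{w/2}\le|W(c)|\le\prod_{i=1}^wm_i(c),\qquad
  m_i(c)=\prod_{q\in\mathcal P}|c-c_{q,i}|_q^{-1}.
\]
Hence $m_i(c)\ge\sqrt H$ for some $i$.

Fix $i$. There are $O(Y^5\sqrt H)$ integers $c$ for which one of the factors $|c-c_{q,i}|_q^{-1}$ is at least $\sqrt H$. For the others, $m_i(c)$ has a divisor $m\in[\sqrt H,H]$, and $c$ lies in a residue class modulo $m$ determined by $m$ and $i$. We bound their number by Rankin's trick. With $\theta=\delta/5$, and with $m$ running through the integers composed of primes in $\mathcal P$, it is at most
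\[
  \sum_{\sqrt H\le m\le H}\frac{2H}{m}
  \le2H^{1-\theta/2}\prod_{q\in\mathcal P}(1-q^{\theta-1})^{-1}
  \le2H^{1-\delta/10}\exp(O(Y^\delta)).
\]
Here we used $\sum_{q\in\mathcal P}q^{\theta-1}\le\sum_{j\le Y^5}j^{\theta-1}\ll Y^\delta$. There are at most $Y^2$ values of $i$, and $Y^\delta=o(\log H)$. So the total is at most $H^{1-\delta/10+o(1)}$.
\end{proof}

The second lemma is analytic. This is where we use that the $b_i$ are well separated.

\begin{lemma}\label{lem:harnack}
Let $\varphi\in\cL$ satisfy $\cN\varphi=1$. Assume that the coefficients of the characteristic polynomial of $\varphi$ over $\Q(t)$ are polynomials of degree at most $D'$, where $D'\ge1$. Then
\[
  \bigl|\log|(\iota\varphi)(t)|\bigr|\ll D'
\]
for every branch $\iota$ and every $|t|\le T$.
\end{lemma}

\begin{proof}
Let $\iota$ induce $\sigma$. Let $C$ be the smooth affine complex curve given by $x_i^n=\sigma\alpha_i+t\,\sigma v_i$ $(1\le i\le s)$. It is a $\Gamma$-cover of the $t$-plane, branched at the points $-b_i$. Write $C(\rho)$ for its part over $|t|\le\rho$, and put $\rho_0=2\kappa T$. The inertia groups at the $-b_i$ generate $\Gamma$, so $C(\rho_0)$ is connected.

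The element $\varphi$ is integral over $\Q[t]$. So is $\varphi^{-1}$, being the product of the other $\Gamma$-conjugates of $\varphi$. Hence $\psi=\log|\varphi|$ is harmonic on $C$. Its sum over every $\Gamma$-orbit is $0$. The characteristic polynomial shows that $\psi-D'\log|t|$ is bounded above as $t\to\infty$.

Let $\psi_0$ be the maximum of $\psi$ on $C(\rho_0)$. The complement of $C(\rho_0)$ is a union of punctured discs. On each of them the maximum principle gives $\psi\le\psi_0+D'\log(|t|/\rho_0)$. Therefore the harmonic function
\[
  \psi^*=\psi_0+D'\log2-\psi
\]
is non-negative on $C(2\rho_0)$, and takes the value $D'\log2$ at a point of $C(\rho_0)$.

By Definition~\ref{def:family}, the disc $|t|\le\rho_0$ can be covered by $O(1)$ open discs $E$ with the following property. The concentric disc $2E$ of twice the radius lies in $|t|<2\rho_0$, and contains no branch point except possibly its centre. Each component of the preimage of $2E$ is conformally a disc. The part over $E$ is a concentric disc in it, of relative radius at most $2^{-1/n}$. By Harnack's inequality, any two values of $\psi^*$ on such a part are within a bounded factor of each other.

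These $O(1)$ open sets cover the connected set $C(\rho_0)$. Hence $0\le\psi^*\ll D'$ on $C(\rho_0)$. So the oscillation of $\psi$ on $C(\rho_0)$ is $O(D')$. Since its orbit sums vanish, we obtain $|\psi|\ll D'$ there.
\end{proof}

\section{Counting special fibres}\label{sect:count}

We now combine the preceding results. The following theorem is the core of the paper.

\begin{theorem}\label{thm:key}
There is a constant $0<\eta\le1/2$ with the following property. Let a Kummer family of sufficiently large size $T$ be given. Let $Y\le R\le Y^{3/2-\delta}$, and put
\[
  H=\lfloor\exp(\eta Y^3/R^2)\rfloor.
\]
Then at most $H^{1-\delta/20}$ integers in $[1,H]$ are $R$-special.
\end{theorem}

\begin{proof}
Put $B=NR$ and $D=\lceil C_1R^2/Y^2\rceil$, where $C_1\ge1$. Then
\[
  D\log H+\frac{B^2}{DY}\le\Bigl(2C_1\eta+\frac{N^2}{C_1}\Bigr)Y.
\]
We first take $C_1$ large and then $\eta$ small, so that the number $M$ of Proposition~\ref{prop:interp} satisfies $M\le T^{1/(2\kappa)}$. We have $H\le\sqrt T$ and $\log H\ge\eta Y^{2\delta}/2$. In particular, every fixed power of $Y$ is $H^{o(1)}$.

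Suppose that more than $H^{1-\delta/20}$ integers $c\in[1,H]$ are $R$-special. For each of them, a suitable power $u_c$ of the unit in Definition~\ref{def:good} satisfies
\begin{equation}\label{eq:size}
  B/2\le\max_\iota\bigl|\log|\iota u_c|\bigr|\le B,\qquad N_{L_c/k}(u_c)=1.
\end{equation}
The vector $(\lfloor\log|\iota u_c|\rfloor)_\iota$ takes at most $(2B+2)^N$ values. Hence it is constant on a set $\cS$ of such integers with
\[
  |\cS|>H^{1-\delta/15}+ND.
\]
Put $\lambda_\iota=\log|\iota u_{c'}|$ for one $c'\in\cS$, and let $p$ be the element given by Proposition~\ref{prop:interp}. We remove from $\cS$ the integers $c$ with $p(c)=0$. There are fewer than $D$ of them.

For $c\in\cS$, the algebraic integer $p(c)/u_c$ has house at most $eM\le T^{1/\kappa}$. It therefore lies in $k^\times$. Put
\[
  \varphi=p^{|\Gamma|}/\cN p\in\cL.
\]
Then $\cN\varphi=1$. For $c\in\cS$ we have $(\cN p)(c)=(p(c)/u_c)^{|\Gamma|}\ne0$ by \eqref{eq:size}, and hence
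\begin{equation}\label{eq:value}
  \varphi(c)=u_c^{|\Gamma|}\qquad(c\in\cS).
\end{equation}

Consider the polynomial
\[
  P(t,Z)=\prod_\iota\bigl(Z\,\iota(\cN p)-(\iota p)^{|\Gamma|}\bigr)=\sum_{i=0}^NP_i(t)Z^i.
\]
It is the norm of an element of $\A[Z]$, so it lies in $\Z[t,Z]$, and its degree in $t$ is $O(D)$. The bounds for the $\iota p$ on $|t|=1$ and Cauchy's inequality show that its coefficients have absolute value at most $e^{O(R)}$. The characteristic polynomial of $\varphi$ over $\Q(t)$ is $P/P_N$.

For $c\in\cS$ we have $P_N(c)\ne0$. By \eqref{eq:value}, $P(c,Z)/P_N(c)$ is the characteristic polynomial of a unit, so it lies in $\Z[Z]$. Thus each $P_i/P_N$ takes integer values at more than $H^{1-\delta/15}$ integers in $[1,H]$. Since $D$ and $R$ are $o(Y^2)$, Lemma~\ref{lem:integer} shows that each $P_i/P_N$ is a polynomial. Its degree is $O(D)$.

We can now apply Lemma~\ref{lem:harnack} at any $c\in\cS$. With \eqref{eq:size} and \eqref{eq:value} it gives
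\[
  R\ll D\ll R^2/Y^2\le R/\sqrt Y.
\]
This is impossible for large $T$.
\end{proof}

\section{The case of one varying prime}\label{sect:prime}

In this section we place the fields of Theorem~\ref{thm:prime} inside fibres of Kummer families.

Let $F$ be a number field of degree $s$, with embeddings $\sigma_1,\dots,\sigma_s$ into $\C$. Fix a finite set $\mathcal C$ of integral ideals representing the ideal classes of $F$. Let $\fq$ be a prime ideal of $F$ whose norm is a prime $q$. By Dirichlet's unit theorem we can choose $\pi_\fq\in\cO_F$ with
\[
  (\pi_\fq)=\fq\fc\quad(\fc\in\mathcal C),\qquad
  |\sigma_i\pi_\fq|\asymp q^{1/s}\quad(1\le i\le s).
\]
Let $k$ be a number field of degree at most $d$ which contains $\mu_n$ and all $\sigma_i(F)$. We put
\[
  k_\fq=k\bigl((\sigma_1\pi_\fq)^{1/n},\dots,(\sigma_s\pi_\fq)^{1/n}\bigr).
\]
Constants in this section depend only on $F$, $d$, $n$ and $\delta$.

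\begin{lemma}\label{lem:good}
Assume that $q$ is sufficiently large and unramified in $k$. Then the following hold.
\begin{enumerate}
  \item We have $[k_\fq:k]=n^s$.
  \item The ring generated over $\cO_k$ by the $(\sigma_i\pi_\fq)^{1/n}$ has index $O(1)$ in $\cO_{k_\fq}$.
  \item Every element of $\cO_{k_\fq}$ of house less than $q^{1/N^2}/2$ lies in $k$, where $N=[k_\fq:\Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $q$ is prime to $n$ and to the norm of $\fc$. The ideal $q\cO_k=\prod_i\sigma_i(\fq)\cO_k$ is square-free. Choose a prime $\fP_i$ dividing $\sigma_i(\fq)\cO_k$. Then $\sigma_i\pi_\fq$ has valuation $1$ at $\fP_i$, and $\sigma_{i'}\pi_\fq$ has valuation $0$ there for $i'\ne i$. Kummer theory gives (1). It also shows that the inertia group at $\fP_i$ is the $i$-th factor of $\Gal(k_\fq/k)=\mu_n^s$.

Consider a prime of $k$ which divides neither $n$ nor the norm of $\fc$. At this prime, the ring in (2) is \'etale, or is an Eisenstein extension of an \'etale algebra. Hence it is maximal there, and in particular its index is prime to $q$. The square of the index divides the absolute norm of its discriminant over $\cO_k$. This discriminant is, up to sign, a product of bounded powers of $n$ and of the $\sigma_i\pi_\fq$. The part of its norm prime to $q$ is therefore bounded, which proves (2).

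Let $y$ be as in (3). The discriminant of $\Q(y)$ has absolute value less than $q$. So $k(y)/k$ is unramified at every $\fP_i$. The inertia groups at these primes generate $\Gal(k_\fq/k)$, and hence $y\in k$.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $\log Q\le R\le(\log Q)^{3/2-\delta}$. Consider the ideals $\fq$ of prime norm $q\le Q$, with $q$ unramified in $k$, such that $k_\fq$ contains a unit ramified at $q$ and of height at most $R$. Their number is bounded by \eqref{eq:bound} for some $c_0>0$.
\end{proposition}

\begin{proof}
We may assume that $Q$ is large. The ideals with $q\le\sqrt Q$ are negligible if $c_0\le1/2$. By a dyadic decomposition, it suffices to prove the bound $O(Q_1\exp(-c_0(\log Q)^3/R^2))$ for the ideals with $Q_1/2<q\le Q_1$, where $\sqrt Q\le Q_1\le Q$.

The elements $\pi_\fq/Q_1^{1/s}$ lie in a fixed compact subset of $(F\otimes\R)^\times$. For $z$ in this set and $i\ne i'$, the expression $\sigma_i(z)\sigma_{i'}(v)-\sigma_{i'}(z)\sigma_i(v)$ is a non-zero linear form in $v$. So there is a non-zero $v\in\cO_F$ for which the numbers $\sigma_i(z)/\sigma_i(v)$ are distinct. By compactness, there is a fixed finite set of elements $v$ such that each $\fq$ has one with
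\begin{equation}\label{eq:sep}
  |\sigma_i(\pi_\fq/v)|\asymp Q_1^{1/s},\qquad
  |\sigma_i(\pi_\fq/v)-\sigma_{i'}(\pi_\fq/v)|\gg Q_1^{1/s}\quad(i\ne i').
\end{equation}
We count the ideals belonging to one such $v$.

Put $T=c_1Q_1^{1/s}$, where $c_1>0$ is a small constant, and let $\kappa$ be a large constant. We have
\[
  \log T\le2R\le(\log T)^{3/2-\delta/2}.
\]
Let $H\le\sqrt T$ be the integer of Theorem~\ref{thm:key}, with $2R$ and $\delta/2$ in place of $R$ and $\delta$. Partition $\cO_F$ into segments
\[
  \{\alpha+cv:c=1,\dots,H\}.
\]
The segments containing one of our $\pi_\fq$ consist of elements of house $O(Q_1^{1/s})$. There are $O(Q_1)$ such elements, and so $O(Q_1/H)$ such segments.

Fix one of these segments, and put $\alpha_i=\sigma_i\alpha$ and $v_i=\sigma_iv$. If $\pi_\fq=\alpha+cv$, then $\alpha_i/v_i=\sigma_i(\pi_\fq/v)-c$. Moreover, composition with an embedding of $k$ permutes the $\sigma_i$. Hence by \eqref{eq:sep} we obtain a Kummer family of size $T$. By Lemma~\ref{lem:good}, the integer $c$ is good, and $L_c\simeq k_\fq$.

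Let $u\in k_\fq$ be a unit ramified at $q$ with $h(u)\le R$. No positive power of $u$ lies in $k$. So $\gamma u/u$ has infinite order for some $\gamma\in\Gamma$. This unit has relative norm $1$ and height at most $2R$. Thus $c$ is $2R$-special.

By Theorem~\ref{thm:key}, the segment contains at most $H^{1-\delta/40}$ of the $\pi_\fq$ to be counted. The total is $O(Q_1H^{-\delta/40})$. Since $\log H\gg(\log Q)^3/R^2$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
For the fields $k(q^{1/n})$, apply Proposition~\ref{prop:prime} with $F=\Q$, with $\pi_\fq=q$, and with $k(\mu_n)$ in place of $k$.

For the fields $kK_{q,n}$, take $F=\Q(\mu_n)$. Let $S$ be the set of primes of $F$ dividing the norm of some ideal in $\mathcal C$. Let $k_0$ be obtained from $F$ by adjoining the $n$-th roots of all $S$-units. This is a number field depending only on $n$. We discard the finitely many $q$ which ramify in $k_0$ or lie below $S$.

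A prime $q\equiv1\pmod n$ splits completely in $F$. Let $\fq$ lie above it. The extension $FK_{q,n}/F$ is cyclic of degree dividing $n$ and unramified outside $q$. Hence it is generated by $\beta^{1/n}$, where $\beta\in F^\times$ has valuation divisible by $n$ at all primes not above $q$. The primes of $S$ generate the class group. So $\beta$ is a product of an $n$-th power, an $S$-unit, and powers of the $\sigma_i\pi_\fq$. Therefore $kK_{q,n}\subseteq(kk_0)_\fq$. The prime $q$ is unramified in $kk_0$, and the degree of $kk_0$ is bounded in terms of $d$ and $n$. We conclude by Proposition~\ref{prop:prime}.
\end{proof}

\section{The case of general conductors}\label{sect:general}

It remains to single out a large prime factor of the conductor and to apply Theorem~\ref{thm:prime}. Let $X$ be large, and put
\[
  X_0=\exp\bigl((\log X)^{1-\delta/3}\bigr),\qquad
  E(X)=X\exp\bigl(-(\log X)^{\delta/4}\bigr).
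\]
We call a unit \emph{small} if it has infinite order and height at most $(\log X)^{3/2-\delta}$.

\begin{corollary}\label{cor:small}
Let $X_0\le Q\le X$, and let $k$ have degree at most $d$. The number of primes $q\le Q$, unramified in $k$, for which $k(q^{1/n})$ contains a small unit ramified at $q$ is
\[
  O_{d,n,\delta}\bigl(Q\exp(-(\log X)^{\delta/2})\bigr).
\]
The same holds for $kK_{q,n}$ with $q\equiv1\pmod n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:prime} with $\delta/2$ in place of $\delta$ and with $R=(\log Q)^{3/2-\delta/2}$. We have $R\ge(\log X)^{3/2-\delta}$ and $(\log Q)^3/R^2\ge(\log X)^{5\delta/6}$.
\end{proof}

For a finite abelian group $G$, put
\[
  a(G)=\sum_{1\ne g\in G}\frac1{\phi(\operatorname{ord}g)},
\]
where $\phi$ is Euler's function. We use the following known results.
\begin{enumerate}
  \item[(A)] For $G\ne1$, the number of fields with Galois group $G$ and conductor at most $X$ is $\asymp_G X(\log X)^{a(G)-1}$ (M\"aki~\cite{Maki}; see also Wood~\cite{Wood}).
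  \item[(B)] Let $w$ be a non-negative multiplicative function whose values at prime powers are at most $C$. Then
  \[
    \sum_{m\le X}w(m)\ll_C\frac X{\log X}\exp\Bigl(\sum_{q\le X}\frac{w(q)}q\Bigr),
  \]
  where $q$ runs through primes (see \cite[Theorem~01]{HT}).
  \item[(C)] All but $O(\sqrt X)$ non-trivial primitive Dirichlet characters $\chi$ of conductor at most $X$ satisfy $|L(1,\chi)|\ll\log\log X$. This follows from the approximation of $L(1,\chi)$ by a short Euler product in \cite[Proposition~2.2]{GS}.
\end{enumerate}
For $w$ as in (B), Rankin's trick also gives
\begin{equation}\label{eq:smooth}
  \sum_{\substack{m\le X\\ q\mid m\Rightarrow q\le X_0}}w(m)
  \le X^{1-1/\log X_0}\prod_{q\le X_0}\bigl(1+O(1/q)\bigr)\ll E(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By the Kronecker--Weber theorem, each field with group $G$ is cut out by a continuous surjection $\rho\colon\prod_q\Z_q^\times\to G$. Let $w(m)$ be the number of homomorphisms, surjective or not, of conductor $m$. This function is multiplicative and bounded at prime powers. For primes $q\nmid|G|$ we have
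\[
  w(q)=\#\{g\in G:g\ne1,\ g^{q-1}=1\}.
\]
Hence $\sum_{q\le x}w(q)/q=a(G)\log\log x+O(1)$, by Mertens' theorem in arithmetic progressions.

First we count the fields $K$ containing a small unit ramified at a prime $q>X_0$. Write $\rho=\rho'\rho_q$, where $\rho_q$ is the component at $q$. Let $m$ be the conductor of $\rho'$, and let $k$ be the field cut out by $\rho'$. Since $q\nmid|G|$, the homomorphism $\rho_q$ has conductor $q$. It cuts out $K_{q,n}$ for a divisor $n\ge2$ of $|G|$. We have $K\subseteq kK_{q,n}$, $[k:\Q]\le|G|$ and $q\le X/m$, and $q$ is unramified in $k$. There are at most $|G|$ choices of $\rho_q$ for each $q$. By Corollary~\ref{cor:small}, the number of these fields is
\[
  \ll\sum_{m\le X/X_0}w(m)\frac Xm\exp\bigl(-(\log X)^{\delta/2}\bigr)\ll E(X).
\]

Now let $K$ contain a small unit $u$ which is ramified at no prime $q>X_0$. The fields $\Q(u^{j!})$ decrease with $j$, and so stabilize at a field $K'$ contained in every $\Q(u^m)$. We have $K'\ne\Q$, since $u$ is a unit of infinite order. No prime $q>X_0$ ramifies in $K'$. Hence there is a proper subgroup $G'$ of $G$ with $\rho(\Z_q^\times)\subseteq G'$ for all $q>X_0$.

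For a given $G'$, the number of such $\rho$ of conductor $m$ is again multiplicative in $m$. By (B), the number with conductor at most $X$ is
\[
  \ll X(\log X)^{a(G)-1}\Bigl(\frac{\log X_0}{\log X}\Bigr)^{a(G)-a(G')}.
\]
Since $a(G')<a(G)$, the first assertion follows from (A). If $|G|$ is a prime, then $G'=1$. In that case \eqref{eq:smooth} bounds the last count by $O(E(X))$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For a cyclic field $K$ of degree $\ell$ and conductor $f$, the class number formula reads
\[
  2^{\ell-1}h_K\Reg_K=f^{(\ell-1)/2}\prod_{\chi\ne1}L(1,\chi),
\]
where $\chi$ runs through the characters of $K$. We always have $\Reg_K\gg1$ and $|L(1,\chi)|\ll\log f$. By Theorem~\ref{thm:abelian} and (C), only $O(E(X))$ fields contain a small unit or have a character which is exceptional in (C). They contribute $O(E(X)X^{(\ell-1)/2}(\log X)^{\ell-1})$, which is acceptable.

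By (A), there are $O(X)$ other fields. For each of them, every non-zero vector of the logarithmic unit lattice has length $\gg(\log X)^{3/2-\delta}$. Minkowski's first theorem gives $\Reg_K\gg(\log X)^{(3/2-\delta)(\ell-1)}$, and hence
\[
  h_K\ll X^{(\ell-1)/2}\Bigl(\frac{\log\log X}{(\log X)^{3/2-\delta}}\Bigr)^{\ell-1}.
\]
Using $\delta/2$ in place of $\delta$ absorbs the factor $\log\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
By \eqref{eq:smooth}, there are $O(E(X))$ integers $a\le X$ with no prime factor above $X_0$. There are $O(X/X_0)$ integers divisible by the square of such a prime. Every other $a$ can be written as $a=mq$, with a prime $q>X_0$ not dividing $mn$.

The prime $q$ is totally ramified in $\Q(a^{1/n})$. So every unit of infinite order in this field is ramified at $q$. Put $k=\Q(m^{1/n})$. Then $q$ is unramified in $k$, and $\Q(a^{1/n})\subseteq k(q^{1/n})$. Applying Corollary~\ref{cor:small} with $Q=X/m$, and summing over $m\le X/X_0$, we obtain the bound $O(E(X))$.
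\end{proof}

\end{document}
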